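\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\w}{\omega}
\DeclareMathOperator{\ends}{ends}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dom}{dom}

\newtheorem{mythm}{Theorem}[section]
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mycor}[mythm]{Corollary}
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{myquest}[mythm]{Question}
\newtheorem*{myclmn}{Claim}

\begin{document}
\title{Reconstructing Infinite Graphs and Locally Compact Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cards of a space $X$ are its subspaces $X\setminus\{x\}$. The space is \emph{reconstructible} if it is determined by the set of homeomorphism types of its cards, and \emph{weakly reconstructible} if it is determined by their multiset.

We construct a connected, locally finite topological graph that is not reconstructible, answering a question of Gartside, Pitz and Suabedissen, and show that all connected, locally finite graphs are weakly reconstructible. We also determine exactly which end spaces force reconstructibility. The connected, locally compact metrizable spaces with a given end space $E$ are all reconstructible if and only if $E$ is finite, and all weakly reconstructible if and only if $E$ has finitely many isolated points. The case $E=\emptyset$ is the known theorem that metrizable continua are reconstructible.
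\end{abstract}

\maketitle

\section{Introduction}

The \emph{Graph Reconstruction Conjecture} of Kelly and Ulam says that a finite graph on at least three vertices is determined by its vertex-deleted subgraphs. For infinite graphs that are connected and locally finite, the answer depends on the ends. Nash-Williams \cite{NW1,NW2} proved reconstructibility when the number of ends is finite and at least two. Bowler, Erde, Heinig, Lehner and Pitz found counterexamples among trees \cite{B1}, and among graphs with one end or countably many ends \cite{B2}.

This paper settles the role of ends in the topological version of the problem, introduced by Pitz and Suabedissen \cite{PS}. Write $X-x$ for $X\setminus\{x\}$, and call this subspace a \emph{card} of $X$. The \emph{deck} of $X$ is the set of homeomorphism types of its cards, and a space with the same deck is a \emph{reconstruction} of $X$. Spaces $X$ and $Z$ have the same \emph{multi-deck} if some bijection $\varphi\colon X\to Z$ satisfies $X-x\cong Z-\varphi(x)$ for all $x$. A space is \emph{reconstructible} if its deck determines it up to homeomorphism, and \emph{weakly reconstructible} if its multi-deck does.

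The compact metrizable case is well understood. Gartside, Pitz and Suabedissen showed that metrizable continua are reconstructible \cite{GPS}, and then characterised the reconstructible compact metrizable spaces \cite{GPS2}. Beyond compactness, $\R^n$, the rationals and the irrationals are reconstructible \cite{PS}. The counterexamples in \cite{PS} are disconnected or fail to be locally compact. Question~5.2 of \cite{GPS} asks whether every (locally finite) topological graph is reconstructible.

The answer is no, even for connected graphs of bounded degree whose end space is a convergent sequence (Theorem~\ref{graphexample}). On the other hand, every connected, locally finite graph is weakly reconstructible, and every locally finite tree is reconstructible (Theorem~\ref{graphs}). In particular, the trees of \cite{B1} are not topological counterexamples.

Our main result (Theorem~\ref{main}) gives the exact boundary for general spaces. \emph{Every connected, locally compact metrizable space with finitely many ends is reconstructible, and every infinite, compact, zero-dimensional metrizable space is the end space of a counterexample.} For weak reconstruction, and for reconstruction of polyhedra, the boundary lies instead between finitely many and infinitely many \emph{isolated} ends.

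The positive results start from the counting of ends in \cite{GPS}. For a compact space, that count already identifies the deleted point. In general the point can be confused with an end. We resolve this by a Ramsey argument, in the spirit of work of Cameron \cite{Cameron} and Pouzet \cite{Pouzet} on orbits of finite sets, or else by finding a free arc. The counterexamples are spaces that are unchanged by any even number of local modifications, but changed by any odd number. Their construction by free groups is inspired by the back-and-forth method of \cite{B1,B2}. Redirecting part of a space to converge to a chosen point is an idea from \cite{GPS2}.

Section~\ref{s2} collects facts about the ends of a card. Section~\ref{s3} proves two reconstruction criteria, which are applied in Section~\ref{s4}. Section~\ref{s5} builds the counterexamples, and Section~\ref{s6} gives examples and questions. Spaces to be reconstructed have at least three points. A \emph{graph} is a locally finite $1$-dimensional cell complex, and a \emph{polyhedron} is the space of a locally finite simplicial complex.

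\section{Local properties and ends}\label{s2}

This section describes how the ends of a space change when a point is deleted.

\subsection{Reconstructing local properties}

\begin{mythm}[{\cite[3.1, 3.3]{PS}}]
Every reconstruction of a locally compact Hausdorff space is locally compact and Hausdorff. \qed
\end{mythm}

From now on, spaces are locally compact and Hausdorff. Cards are then open subspaces. So if $Z$ is a reconstruction of $X$, every point of either space has a neighbourhood homeomorphic to an open subset of the other. For example, if $X$ is connected, then $Z$ has no isolated points.

Following \cite{GPS}, a point $x$ is \emph{locally $N$-splitting} if it has a neighbourhood $U$ with $U-x=U_1\oplus\dots\oplus U_N$ and $x\in\overline{U_i}$ for all $i$. The supremum of these $N$ is denoted by $\ends(x)\in\N\cup\{\infty\}$. It depends only on a neighbourhood of $x$. We call $x$ \emph{one-ended} if $\ends(x)=1$. In a polyhedron, $\ends(x)$ is always finite, and in a graph it is the degree of $x$.

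If $X$ is connected, then $x$ lies in the closure of each non-empty clopen subset of $X-x$. Hence \emph{$X-x$ has at most $\ends(x)$ components, and has no non-empty compact open subset}.

A connected, locally compact metrizable space $X$ is separable. So either $X$ or its one-point compactification $\alpha X$ is a metrizable continuum, and we obtain the following.

\begin{mythm}[{\cite[4.7, 4.11]{GPS}}]\label{twoends}
In a connected, locally compact metrizable space, all but countably many points $x$ satisfy $\ends(x)\in\{1,2\}$. \qed
\end{mythm}

\subsection{The ends of a card}

The \emph{Freudenthal compactification} $FX$ is the largest compactification of $X$ with zero-dimensional remainder \cite[VI.3.7]{Aarts}. The remainder $E(X)=FX\setminus X$ is the \emph{end space} of $X$. Every homeomorphism $X\to Y$ extends to a homeomorphism $FX\to FY$.

\begin{mylem}\label{cardends}
Let $x$ be a non-isolated point of $X$. Then $FX$ is obtained from $F(X-x)$ by collapsing a clopen subset $E_x$ of $E(X-x)$ to the point $x$. The number of elements of $E_x$, counted in $\N\cup\{\infty\}$, is $\ends(x)$. In particular $E(X-x)=E(X)\oplus E_x$, and $F(X-x)=FX$ if $x$ is one-ended.
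\end{mylem}

\begin{proof}
The space $FX$ compactifies $X-x$ with zero-dimensional remainder $E(X)\oplus\{x\}$. So the identity extends to a map $q\colon F(X-x)\to FX$, and $E_x=q^{-1}(x)$ is clopen in $E(X-x)$. Collapsing $E_x$ gives a compactification of $X$ with zero-dimensional remainder. It dominates $FX$, and so equals $FX$.

Since $q$ is closed, a partition of $E_x$ into $N$ non-empty clopen sets yields an $N$-splitting of a neighbourhood of $x$. Conversely, an $N$-splitting allows us to replace $x$ by $N$ points in $FX$. The resulting compactification of $X-x$ is dominated by $F(X-x)$, so $|E_x|\geq N$.
\end{proof}

If $X$ has finitely many isolated ends, let $\widehat X$ be the open subspace of $FX$ consisting of $X$ and these ends.

\begin{mylem}\label{hat}
The space $\widehat X$ has no isolated ends, and the points of $\widehat X\setminus X$ are one-ended in $\widehat X$. Conversely, if $L$ has no isolated ends and $A$ is a finite set of one-ended points of $L$, then $\widehat{L\setminus A}=L$.
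\end{mylem}

\begin{proof}
Let $X\subset W\subset\widehat X$. A compactification of $W$ with zero-dimensional remainder is also one of $X$, so $FW=FX$. Thus $E(\widehat X)$ is the set of non-isolated ends of $X$. This set is clopen in $E(X)$, and so has no isolated points. For $a\in\widehat X\setminus X$ we have $F(\widehat X-a)=F\widehat X$, so $a$ is one-ended by Lemma~\ref{cardends}. For the converse, apply Lemma~\ref{cardends} to the points of $A$ in turn.
\end{proof}

\subsection{Free arcs and free ends}

A \emph{free arc} is an open subset homeomorphic to $\R$. An end is \emph{free} if it corresponds to $1$ in an open subset of $FX$ that is homeomorphic to $(0,1]$ and contains no other end. Free ends are isolated. By Lemma~\ref{cardends}, a point $x$ lies in a free arc precisely when $E_x$ consists of two free ends. In that case $X$ is obtained from $X-x$ by \emph{joining} these ends, that is, by identifying them and adding the resulting point.

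\section{Connecting reconstructibility and ends}\label{s3}

Throughout this section, $X$ is connected and $Z$ is a reconstruction of $X$. Call $x\in X$ and $z\in Z$ \emph{partners} if $X-x\cong Z-z$ and $\ends(x)=\ends(z)$. We first find partners, and then use them to prove $X\cong Z$.

\subsection{Finding partners}

\begin{mylem}\label{partners}
Every point of $X$ and of $Z$ has a partner in each of these cases:
\begin{enumerate}
\item $X$ has finitely many ends, and $\ends(x)$ is finite for some $x$;
\item $X$ is a polyhedron with finitely many isolated ends;
\item $X$ is a graph with finitely many free ends;
\item $X$ is a tree.
\end{enumerate}
\end{mylem}

\begin{proof}
In the first three cases, let $f$ count ends, isolated ends and free ends, respectively. Since $Z$ has the same local structure as $X$, Lemma~\ref{cardends} gives
\[f(W-w)=f(W)+\ends(w)\qquad\text{for } W\in\{X,Z\} \text{ and } w\in W.\]
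The function $\ends$ takes the same values on $X$ as on $Z$, and its least value $N$ is finite. The minimum of $f$ on the common deck is $f(X)+N=f(Z)+N$. So $f(Z)=f(X)<\infty$, and $X-x\cong Z-z$ implies $\ends(x)=\ends(z)$.

In the last case, $X$ has a disconnected card, so $Z$ is not a circle. Any circle in $Z$ would therefore lie in a card of $X$. Thus $Z$ is locally a graph and contains no circle. Deleting a point $w$ from $X$ or $Z$ now raises the number of components by $\ends(w)-1$, and the same argument applies.
\end{proof}

\begin{mylem}\label{weakpartners}
Suppose that $X$ is metrizable and has the same multi-deck as $Z$. If $X$ has finitely many isolated ends, or is a graph, then all but countably many points of $X$ and of $Z$ have a partner.
\end{mylem}

\begin{proof}
Let $\varphi\colon X\to Z$ be a bijection matching the cards, and read `almost all' as `all but countably many'. The spaces share a card. So almost all points of both have one or two ends by Theorem~\ref{twoends}, and exactly two if $X$ is a graph. This settles the case of graphs.

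In the other case, let $k(\cdot)$ count isolated ends. For almost all $x$ we have
\[k(X)+\ends(x)=k(Z)+\ends(\varphi(x)).\]
If $k(X)\neq k(Z)$, then almost all points of one space have one end, and almost all points of the other have two. This is impossible for spaces sharing an uncountable card. So $x$ and $\varphi(x)$ are partners for almost all $x$.
\end{proof}

\subsection{The reconstruction results}

\begin{myprop}\label{ramsey}
Suppose that $X$ has finitely many isolated ends and an infinite number $\kappa$ of one-ended points. If fewer than $\kappa$ points of $X$ and of $Z$ lack a partner, then $X\cong Z$.
\end{myprop}

\begin{proof}
Let $X$ have $k$ isolated ends. Some one-ended point has a partner, so $Z$ also has $k$ isolated ends. Put $L=\widehat X$, and let $P$ be the set of one-ended points of $L$. Suppose that $X\not\cong Z$. Colour a $k$-element set $A\subset P$ \emph{red} if $L\setminus A\cong X$, and \emph{blue} if $L\setminus A\cong Z$. Other sets stay uncoloured. By Lemma~\ref{hat}, the set $A_0=L\setminus X$ is red.

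\begin{myclmn}
If $A$ is coloured, then for all but fewer than $\kappa$ points $y\in P\setminus A$, the set $A\cup\{y\}$ contains a set of the other colour.
\end{myclmn}

Say $A$ is red; the other case is symmetric. Apart from fewer than $\kappa$ choices of $y$, we have $L\setminus(A\cup\{y\})\cong Z-z$ for some one-ended $z$. By Lemmas~\ref{cardends} and~\ref{hat}, this homeomorphism extends to a homeomorphism $L\to\widehat Z$. It takes $A\cup\{y\}$ onto $(\widehat Z\setminus Z)\cup\{z\}$, and the preimage of $\widehat Z\setminus Z$ is blue. This proves the claim.

Choose distinct $y_1,y_2,\ldots\in P\setminus A_0$ so that the conclusion of the claim holds for $y_n$ and every coloured subset of $A_0\cup\{y_1,\dots,y_{n-1}\}$. For $j=0,\dots,k$ we find a set $C\subset A_0$ of size $k-j$ and an infinite set $I\subset\{y_1,y_2,\dots\}$ such that the sets $C\cup J$, for $J\subset I$ of size $j$, all have one and the same colour.

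For $j=0$ take $C=A_0$. Given $C$ and $I$ for $j$, let $J'\subset I$ have size $j+1$. Taking for $y$ the last element of $J'$, we see that $C\cup J'$ contains a set of the other colour. This set cannot arise by omitting an element of $J'$, so it omits some $c(J')\in C$. If $j<k$, Ramsey's theorem gives an infinite $I'\subset I$ on whose $(j+1)$-element subsets $c(J')$ has a constant value $c$. Then $C\setminus\{c\}$ and $I'$ work for $j+1$. But for $j=k$ the set $C$ is empty, and the existence of $c(J')$ is a contradiction.
\end{proof}

\begin{myprop}\label{freearc}
Suppose that $X$ contains a free arc, and that $X$ is a graph or has finitely many free ends. If all but countably many points of $X$ and of $Z$ have a partner, then $X\cong Z$.
\end{myprop}

\begin{proof}
We first show that if $x$ lies in a free arc, then so does any partner $z$ of $x$. For graphs this is clear, since $Z$ is locally a graph. Otherwise let $r(\cdot)$ count free ends. Then
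\[r(X)+2=r(Z-z)\leq r(Z)+2,\]
with equality precisely when $z$ lies in a free arc. The space $Z$ also contains a free arc, and the same computation there gives $r(Z)\leq r(X)$. So equality holds.

If $X$ has no free end, take a point $x$ that lies in a free arc and has a partner. The card $X-x$ has exactly two free ends, and joining them gives both $X$ and $Z$.

If $X$ has a free end, take such a point $x$ close to that end. Then $X-x\cong X\oplus\R$, so $Z$ is obtained by joining two free ends of $X\oplus\R$. There are three possibilities.
\begin{itemize}
\item Both ends belong to $\R$. Then $Z\cong X\oplus S^1$ has a card with a non-empty compact open subset. No card of $X$ has one.
\item Both ends belong to $X$. Then $Z$ has a summand $\R$, and deleting any point of it leaves at least three components. These uncountably many points have two ends each, so none of them has a partner.
\item One end belongs to $X$ and the other to $\R$. Then $Z\cong X$.
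\end{itemize}
Only the last is possible.
\end{proof}

\section{Spaces with few ends are reconstructible}\label{s4}

We show that one of the two preceding propositions always applies in the metrizable case.

\subsection{Background from continuum theory}

We use two classical results. A point has \emph{order two} if it has arbitrarily small open neighbourhoods with two-point boundaries. By \cite[4.7]{GPS}, the local separating points of a continuum, in Whyburn's sense, are the points with $\ends(x)\geq2$.

\begin{mythm}[Whyburn, {\cite[\S1(i)]{Whyburn}}]\label{whyburn}
All but countably many local separating points of a metrizable continuum have order two. \qed
\end{mythm}

\begin{mythm}[{\cite[5.12, 5.13]{Nadler}}]\label{cik}
If a metrizable continuum is not locally connected, then the set of points at which it is not connected im kleinen contains a non-degenerate continuum. \qed
\end{mythm}

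\begin{mylem}\label{findarc}
A non-degenerate metrizable continuum $K$ with only countably many one-ended points contains a free arc.
\end{mylem}

\begin{proof}
By Theorem~\ref{whyburn}, all but countably many points have order two. If a non-empty proper open set $U$ has finite boundary, then $\overline U$ has finitely many components, because each of them meets the boundary. So $K$ is connected im kleinen at each point of order two. By Theorem~\ref{cik}, $K$ is locally connected. Its connected open subsets are therefore arcwise connected \cite[8.26]{Nadler}.

Fix a countable base $\mathcal B$ of connected open sets and a countable dense set $D$. For $B\in\mathcal B$ and distinct $a,b\in B\cap D$, fix an arc from $a$ to $b$ in $B$. If $\ends(x)\geq2$, then $x$ separates some $B\in\mathcal B$ between two points of $D$, and so lies on one of these arcs. Thus $K$ is a countable union of arcs and points. By the Baire category theorem, one of the arcs has non-empty interior.
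\end{proof}

\subsection{Reconstruction of spaces and graphs}

\begin{mythm}\label{positive}
Let $X$ be connected, locally compact and metrizable.
\begin{enumerate}
\item If $X$ has finitely many ends, then it is reconstructible.
\item If $X$ has finitely many isolated ends, then it is weakly reconstructible. If in addition $X$ is a polyhedron, then it is reconstructible.
\end{enumerate}
\end{mythm}

\begin{proof}
Let $Z$ have the same deck or multi-deck, as appropriate. By Theorem~\ref{twoends} and Lemmas~\ref{partners} and~\ref{weakpartners}, all but countably many points have a partner. If $X$ has uncountably many one-ended points, apply Proposition~\ref{ramsey}. Otherwise Lemma~\ref{findarc}, applied to $X$ or $\alpha X$, gives a free arc in $X$. As free ends are isolated, Proposition~\ref{freearc} applies.
\end{proof}

\begin{mythm}\label{graphs}
Every connected graph is weakly reconstructible. It is reconstructible if it is a tree or has only finitely many free ends.
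\end{mythm}

\begin{proof}
Combine Lemmas~\ref{partners} and~\ref{weakpartners} with Proposition~\ref{freearc}.
\end{proof}

Lemma~\ref{partners} and Proposition~\ref{ramsey} do not need metrizability, so they also give the following.

\begin{mycor}\label{nonmetr}
A connected, locally compact Hausdorff space with finitely many ends and infinitely many one-ended points is reconstructible. \qed
\end{mycor}

\section{Non-reconstructible spaces}\label{s5}

All our counterexamples come from one combinatorial lemma. Let $\Gamma$ be the free group on generators $t_1,t_2,\ldots$.

\subsection{Almost invariant states}

Let $R=\Gamma\times R_0$ and $P=\Gamma\times P_0$ be countable sets, where $R_0$ is infinite and $P_0$ may be empty. The group acts on the first coordinate by left multiplication. We call this coordinate the \emph{layer} of an element. Let $S$ be either $\emptyset$ or $\{*\}$, where $*$ is fixed by $\Gamma$ and has no layer.

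A \emph{state} is a partial function from $R$ to $P\cup S$, viewed as a set of pairs, such that no element of $P$ has two preimages and each layer occurs in only finitely many pairs. The group $\Gamma$ acts on states. Two states $\tau,\tau'$ are \emph{close} if $\tau\triangle\tau'$ is finite, and then we put
\[\ind(\tau,\tau')=|\tau'\setminus\tau|-|\tau\setminus\tau'|=|\dom\tau'\setminus\dom\tau|-|\dom\tau\setminus\dom\tau'|.\]
Closeness is an equivalence relation. The index is $\Gamma$-invariant and satisfies $\ind(\tau,\tau'')=\ind(\tau,\tau')+\ind(\tau',\tau'')$.

\begin{mylem}\label{states}
There is a $\Gamma$-invariant closeness class $\Sigma$ in which two states lie in the same orbit if and only if their index is even.
\end{mylem}

\begin{proof}
Let $\Gamma_n=\langle t_1,\dots,t_n\rangle$, with $\Gamma_0$ trivial. Let $W_n^+$ and $W_n^-$ consist of the elements of $\Gamma_n$ whose reduced words end in $t_n$ and $t_n^{-1}$, respectively. Then $\Gamma_n$ is partitioned into $\Gamma_{n-1}$ and the cosets $\gamma\Gamma_{n-1}$ with $\gamma\in W_n^+\cup W_n^-$. Left multiplication by $\Gamma_{n-1}$ preserves each of $W_n^+$ and $W_n^-$, while
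\begin{equation}\label{shift}
t_n(W_n^+\cup\{1\})=W_n^+,\qquad t_nW_n^-=W_n^-\cup\{1\}.
\end{equation}

A set of pairs \emph{lives on} $\Delta\subset\Gamma$ if all its layers lie in $\Delta$. A union of states living on disjoint sets is a state. List all pairs $(D_n,D'_n)$, $n\geq1$, of finite subsets of $R\times(P\cup S)$, each infinitely often. Starting from $\sigma_0=\emptyset$, we define states $\sigma_n$ living on $\Gamma_n$. Put
\[\mu_n=\sigma_{n-1}\triangle D_n,\qquad \mu'_n=\sigma_{n-1}\triangle D'_n.\]
Unless these are states living on $\Gamma_{n-1}$ with even index, first replace $D_n$ and $D'_n$ by $\emptyset$. Now let
\[\rho_n=\bigcup_{\gamma\in W_n^+}\gamma\mu_n\ \cup\bigcup_{\gamma\in W_n^-}\gamma\mu'_n,\qquad \sigma_n=\sigma_{n-1}\cup\rho_n.\]
Then $\sigma=\bigcup_n\rho_n$ is a state. Let $\Sigma$ be its closeness class.

Each $\rho_m$ is $\Gamma_{m-1}$-invariant, and \eqref{shift} gives $t_n(\mu_n\cup\rho_n)=\mu'_n\cup\rho_n$. Adding the $\rho_m$ with $m>n$, we obtain
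\begin{equation}\label{move}
t_n(\sigma\triangle D_n)=\sigma\triangle D'_n.
\end{equation}
So $t_n$ takes one member of $\Sigma$ to another at even index. It follows that $t_n\Sigma=\Sigma$. By additivity and invariance, $\ind(\tau,t_n\tau)$ does not depend on $\tau\in\Sigma$, so it is always even. Hence $\Gamma$ preserves $\Sigma$, and states in one orbit have even index.

Conversely, let $\sigma\triangle D$ and $\sigma\triangle D'$ be states in $\Sigma$ with even index. Choose $n$ such that $(D,D')$ is the $n$th pair and both sets live on $\Gamma_{n-1}$. This pair was not replaced, so \eqref{move} shows that the two states lie in one orbit.
\end{proof}

Thus, if $P\cup S\neq\emptyset$, the class $\Sigma$ consists of two orbits, and adding or removing one pair takes a state to the other orbit.

\subsection{A non-reconstructible graph}

Fix a map $\nu\colon\N\to\{1,2,\dots\}$ that takes every value infinitely often. Define a graph $\Lambda$ with vertex set $V=\Gamma\times\N$ as follows. For all $\gamma$ and $j$, join $(\gamma,j)$ to $(\gamma,j+1)$ by five parallel edges, and join $(\gamma,2j)$ to $(\gamma t_{\nu(j)},2j+1)$ by ten parallel edges. Every vertex has degree $15$ or $20$, and $\Gamma$ acts freely on $\Lambda$ by left multiplication. Assign each open edge to the layer of its endpoint with smaller second coordinate.

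\begin{mylem}\label{rigid}
The graph $\Lambda$ is connected and has one end. Every permutation of $V$ that preserves edge multiplicities is left multiplication by an element of $\Gamma$.
\end{mylem}

\begin{proof}
The five-fold edges form rays $\{\gamma\}\times\N$. The rays of $\gamma$ and $\gamma t_n$ are joined by infinitely many disjoint edges. So after deleting finitely many vertices, the tails of all these rays lie in one component, which contains all but finitely many vertices.

A permutation preserving multiplicities permutes the rays, so it has the form $(\gamma,j)\mapsto(\theta(\gamma),j)$. The ten-fold edges give $\theta(\gamma t_n)=\theta(\gamma)t_n$, and therefore $\theta(\gamma)=\theta(1)\gamma$.
\end{proof}

\begin{mythm}\label{graphexample}
There is a connected graph of bounded degree, with end space $\w+1$, that is not reconstructible.
\end{mythm}

\begin{proof}
Form $Y$ from $\Lambda$ by attaching at each vertex $v$ the initial point of a copy $T_v$ of $[0,\infty)$. We call $T_v$ a \emph{thread} and $v$ its \emph{anchor}, and assign $T_v$ to the layer of $v$. Let $R=V$ and $S=\emptyset$. Let $P$ consist of the vertices and all points with rational parameter on edges and threads. Take $\Sigma$ from Lemma~\ref{states}.

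For $\tau\in\Sigma$, form $Y_\tau$ by compactifying $T_v$ with one point, for each $v\in\dom\tau$, and identifying that point with $\tau(v)$. These threads are \emph{attached}, and the infinitely many others are \emph{free}. The underlying set of $Y_\tau$ is still $Y$. Each edge or thread receives only finitely many attachments, so $Y_\tau$ is a connected graph. Points of $V$ have degree between $16$ and $22$, and all other points have degree $2$ or $3$.

An attached thread has compact closure, and a compact set meets only finitely many threads. So the ends of $Y_\tau$ are the end of $\Lambda$ and the ends of the free threads, which converge to it. Thus $E(Y_\tau)\cong\w+1$.

States in one orbit give homeomorphic graphs. Let $G$ and $H$ be the graphs given by the two orbits.

\begin{myclmn}
The graphs $G$ and $H$ have the same deck.
\end{myclmn}

Let $y\in Y_\tau$. A point outside $P$ lies in a free arc and can be moved into $P$ by a homeomorphism, so assume $y\in P$. If $\tau$ contains a pair $(v,y)$, remove it. Otherwise add such a pair, with $T_v$ a free thread. The resulting state $\tau'$ lies in the other orbit, and $Y_\tau-y=Y_{\tau'}-y$.

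\begin{myclmn}
The graphs $G$ and $H$ are not homeomorphic.
\end{myclmn}

Let $h\colon Y_\tau\to Y_{\tau'}$ be a homeomorphism, where $\tau,\tau'\in\Sigma$. We show that $\ind(\tau,\tau')$ is even. By the degrees, $h(V)=V$.

Call the components of $Y_\tau\setminus V$ \emph{webs}. Each web is a union of open edges of $\Lambda$ and open threads. Draw an arrow from a thread to the open edge or thread to which it is attached, if there is one. At most one arrow leaves each of these pieces, so a web has at most one piece with no outgoing arrow. In particular, a web contains at most one edge of $\Lambda$.

Let distinct $u,u'\in V$ be joined by $m\in\{0,5,10\}$ edges of $\Lambda$. These edges lie in $m$ different webs. Any further web with both $u$ and $u'$ in its closure reaches one of them along a thread. Each vertex meets at most two threads, its own and one attached to it. So the number of webs with $u$ and $u'$ in their closure lies between $m$ and $m+4$, and determines $m$. By Lemma~\ref{rigid}, $h$ acts on $V$ as some $g\in\Gamma$. Replacing $\tau$ by $g\tau$, we may assume that $h$ fixes $V$ pointwise.

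Now consider a web containing a free thread. This thread is its only piece with no outgoing arrow. So the web consists of threads, all others of which are attached to points outside $V$. The closure of the web meets $V$ exactly in the anchors of these threads; call this set a \emph{block}. The blocks are pairwise disjoint, they cover $V\setminus\dom\tau$, and each contains exactly one element of $V\setminus\dom\tau$.

The webs in question are those whose closure contains a tail converging to a free end. So $h$ preserves them, and $\tau$ and $\tau'$ have the same blocks. Pairing the elements of a common block gives a bijection $V\setminus\dom\tau\to V\setminus\dom\tau'$ that is the identity on the intersection of these sets. It restricts to a bijection between $\dom\tau'\setminus\dom\tau$ and $\dom\tau\setminus\dom\tau'$. Hence $\ind(\tau,\tau')=0$.
\end{proof}

\subsection{Prescribing the end space}

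Let $E$ be an infinite, compact, zero-dimensional metrizable space. Embed it in $S^2$ and put $M=S^2\setminus E$. Then $M$ is a connected surface with end space $E$ \cite{Richards}. We use the following extension theorem.

\begin{mythm}[{\cite[Ch.~13, Theorem~7]{Moise}}]\label{moise}
Every homeomorphism between compact zero-dimensional subsets of $S^2$ extends to a homeomorphism of $S^2$. \qed
\end{mythm}

Fix a non-isolated point $p\in E$, chosen to be a limit of isolated points if $E$ has infinitely many of them. A \emph{marking} is a countably infinite family of distinct points of $M$ that converges to $p$ in $S^2$. By Theorem~\ref{moise}, any bijection between two markings extends to a homeomorphism of $M$.

\begin{myprop}\label{polyexample}
If $E$ has infinitely many isolated points, then some connected polyhedron with end space $E$ is not weakly reconstructible.
\end{myprop}

\begin{proof}
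Choose a marking $(m_v)_{v\in V}$. Form $Y$ from $\Lambda\times S^1$ and $M$ by identifying $(v,1)$ with $m_v$ for every $v$. Let $R$ consist of the points $(y,s)$ where $y$ is a vertex or a rational point on an edge of $\Lambda$, and $s$ is a root of unity. With $P=\emptyset$ and $S=\{*\}$, a state is just a subset of $R$ with finitely many points in each layer. Take $\Sigma$ from Lemma~\ref{states}, and put $X_\tau=Y\setminus\tau$ for $\tau\in\Sigma$.

The set $\tau$ is closed and discrete in $Y$, and infinitely many points $m_v$ remain. So $X_\tau$ is a connected polyhedron in which the end of $\Lambda\times S^1$ is merged with $p$. Its end space consists of $E$ and the isolated ends created at points of $\tau$, which can accumulate only at $p$. As $p$ is a limit of isolated points, this space is homeomorphic to $E$.

The action of each $g\in\Gamma$ on $\Lambda\times S^1$ extends to a homeomorphism of $Y$. So the two orbits of $\Sigma$ give two spaces $X$ and $Z$, each well defined up to homeomorphism.

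We compute the cards of $X_\tau$. If $y\in M$ is not a marked point, then $E\cup\{y\}\cong E$ by a homeomorphism fixing $p$. Theorem~\ref{moise} gives a homeomorphism $M-y\to M$ fixing every $m_v$, so $X_\tau-y\cong X_\tau$. If $y\in\Lambda\times S^1$, a homeomorphism of $X_\tau$ moves $y$ into $R$, and then $X_\tau-y=X_{\tau\cup\{y\}}$. Thus $X$ and $Z$ both have exactly the cards $X$ and $Z$, each continuum many times. They have the same multi-deck.

Finally, let $h\colon X_\tau\to X_{\tau'}$ be a homeomorphism, and extend it over the isolated ends. Adding these ends to $X_\tau$ restores $\Lambda\times S^1$ and enlarges $M$ to another connected surface. The two remain glued at the points $(v,1)\notin\tau$. The non-manifold points of this space form the circles $\{v\}\times S^1$. Their complement consists of the open annuli over the edges of $\Lambda$, and one further component whose closure meets infinitely many circles. Hence $h$ preserves $\Lambda\times S^1$, maps $\tau$ onto $\tau'$, and permutes the circles while preserving multiplicities.

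By Lemma~\ref{rigid}, after translating $\tau$ we may assume that $h$ preserves every circle. Then it preserves every bundle of parallel open annuli. Each circle and each bundle contains the same finite number of points of $\tau$ as of $\tau'$. So $\ind(\tau,\tau')=0$, which shows that $X\not\cong Z$.
\end{proof}

\begin{myprop}\label{cantorexample}
If $E$ has only finitely many isolated points, then some connected, locally compact metrizable space with end space $E$ is not reconstructible.
\end{myprop}

\begin{proof}
Here $E$ is the sum of a Cantor set and a finite set. We repeat the construction in Theorem~\ref{graphexample} with different threads. Let $T_v$ be a copy of $S^2$ minus a Cantor set, glued to $v$ at a base point. Let $R=V$ and $S=\{*\}$. Let $P$ consist of the vertices, the rational points on edges, and the copies in all threads of a fixed countable dense set. Take $\Sigma$ from Lemma~\ref{states}. Adding two pairs $(v,*)$ to a state in $\Sigma$ gives a translate of it, so every such state takes the value $*$ infinitely often.

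For $\tau\in\Sigma$, choose a marking $(m_v)$ indexed by $\tau^{-1}(*)$. Form $X_\tau$ from $(\Lambda\cup\bigcup_vT_v)\oplus M$ as follows. For each $(v,y)\in\tau$, identify the point at infinity of $\alpha T_v$ with $y$, or with $m_v$ if $y=*$. The gluing is locally finite, so $X_\tau$ is connected, locally compact and metrizable. Its homeomorphism type depends only on the orbit of $\tau$, and not on the marking.

A compact set meets only finitely many threads, and infinitely many threads run from $\Lambda$ to the marking. So the end of $\Lambda$ is merged with $p$. The end space consists of $E$ and a sequence of clopen Cantor sets converging to $p$, one for each free thread. It is therefore homeomorphic to $E$.

The two orbits give spaces with the same deck. For a point $y\notin M$, argue as in Theorem~\ref{graphexample}: a point outside $P$ has a Euclidean neighbourhood and can be moved into $P$. For $y\in M$, remove the pair $(v,*)$ if $y=m_v$, and otherwise add a pair $(v,*)$ and put $m_v=y$.

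Now let $h\colon X_\tau\to X_{\tau'}$ be a homeomorphism. It preserves $\Lambda$, which is the closure of the union of the free arcs. By Lemma~\ref{rigid}, after translating $\tau$ we may assume that $h$ fixes $V$ pointwise. Consider the components of the set of points with a neighbourhood homeomorphic to $\R^2$. Their non-compact closures are $M$ and the free threads. Of these, $M$ misses $\Lambda$, and a free thread $T_v$ meets $\Lambda$ exactly in $v$. Hence $\dom\tau=\dom\tau'$, and the index is zero. So the two spaces are not homeomorphic.
\end{proof}

Theorem~\ref{positive} and Propositions~\ref{polyexample} and~\ref{cantorexample} together give the main result.

\begin{mythm}[End Space Theorem]\label{main}
Let $E$ be a compact, zero-dimensional metrizable space.
\begin{enumerate}
\item All connected, locally compact metrizable spaces with end space $E$ are reconstructible if and only if $E$ is finite.
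\item All such spaces are weakly reconstructible if and only if $E$ has finitely many isolated points.
\item All connected polyhedra with end space $E$ are reconstructible if and only if $E$ has finitely many isolated points. \qed
\end{enumerate}
\end{mythm}

\section{Examples and Questions}\label{s6}

\subsection{Reconstructible spaces}

Theorem~\ref{positive} applies to every connected real or complex affine algebraic set in its Euclidean topology, since these sets have finitely many ends. It also applies to every product of two non-compact, connected, locally compact metrizable spaces, since such a product has one end. Theorem~\ref{graphs} applies to every Cayley graph of a finitely generated group, which has no free end unless it is a line.

\subsection{Graphs}

Connectedness is needed in Theorem~\ref{graphs}, even for weak reconstruction. The following is a locally finite version of an example of G\"o\"os \cite[\S2.2]{PS}. Let $U$ be the sum of countably many copies of each leafless tree with finitely many branch points, including $\R$. Let $T$ and $T'$ be obtained from a one-way infinite path by adding half-lines at its vertices, so that the degrees along the path are $3,4,3,4,\ldots$ and $4,3,4,3,\ldots$ respectively. Then $U\oplus T\not\cong U\oplus T'$. Yet the cards of either space are these two spaces, each occurring continuum many times.

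The end space of a non-reconstructible connected graph must have infinitely many isolated points, and $\w+1$ occurs. The theorems of Nash-Williams suggest that there may be further restrictions.

\begin{myquest}
Which spaces are end spaces of non-reconstructible connected graphs? In particular, is every connected graph with exactly two non-isolated ends reconstructible?
\end{myquest}

\subsection{Non-metrizable spaces}

Hausdorff continua whose weight is smaller than their cardinality are reconstructible \cite[4.12]{GPS}. Corollary~\ref{nonmetr} extends this to spaces with finitely many ends, provided that there are infinitely many one-ended points. In the remaining case our proof relies on Lemma~\ref{findarc}, which uses metrizability.

\begin{myquest}
Let $X$ be a connected, locally compact Hausdorff space with finitely many ends and $w(X)<|X|$. Is $X$ reconstructible?
\end{myquest}

\end{document}
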